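\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kn}{\mathcal K^n}
\newcommand{\cn}{\mathcal C^n}
\newcommand{\M}{\mathcal M}
\newcommand{\hh}{\mathcal H}
\newcommand{\Fp}{F_{0^+}}
\newcommand{\di}{\vspace{5pt}\noindent$\bullet$\ }
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The Endpoint of the Chord Measures]{The Endpoint of the Chord Measures\\ and the Christoffel--Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As $q\to0$, the chord measures $F_q(K,\cdot)$ of a smooth convex body in $\rn$ tend to a multiple of its area measure of order $n-2$. The limit is determined here for every convex body. It always exists, but in general it is not the area measure: the curvature carried by a ridge is pushed out to the two extreme normals of the ridge. The solutions of the chord Minkowski problem are shown to converge for all data, and a body is their limit exactly when the datum lies between its area measure and its new endpoint measure. Unlike the Christoffel--Minkowski problem, the Minkowski problem for the endpoint measure is solvable for generic data. When the Christoffel--Minkowski problem with a bounded density has no solution, the curvature of the chord solutions is exponentially large in $1/q$.
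\end{abstract}

\maketitle

\section{Introduction}

Most geometric measures of convex bodies are differentials of geometric invariants, and each comes with a Minkowski problem. The differential of volume is the surface area measure $S(K,\cdot)$. Minkowski, Aleksandrov, and Fenchel and Jessen showed that a measure on the sphere is the surface area measure of a convex body precisely when it is centered and is not concentrated on a great subsphere. The differential of surface area is the area measure $S'(K,\cdot)=S_{n-2}(K,\cdot)$. For the problem of prescribing $S'$, one of the Christoffel--Minkowski problems, the same two conditions are far from sufficient. See Schneider \cite{S14}, Guan--Ma \cite{GM}, and the survey \cite{HYZ}.

Lutwak, Xi, Yang, and Zhang \cite{LXYZ} joined these two measures by a one-parameter family. For every positive value of the parameter, the Minkowski problem is solvable under the two classical conditions. All the difficulty of the Christoffel--Minkowski problem must therefore appear in the passage to the endpoint. The purpose of this paper is to describe that passage, for arbitrary bodies and arbitrary data. Throughout, $n\ge3$, and a convex body has interior points.

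\vspace{5pt}
\noindent
{\bf Chord Measures.}
For $q\ge0$, the chord integral of a convex body $K\subset\rn$ is
\[
I_q(K)=\frac1{n\omega_n}\int_{\sn}\int_{K|e^\perp}|K\cap(z+\R e)|^q\,dz\,de,
\]
where $\omega_n$ is the volume of the unit ball $B^n$. Thus $I_1$ is volume and $I_0$ is a multiple of surface area. For $q>0$, the differential of $I_q$ is the {\it chord measure} of \cite{LXYZ},
\begin{equation}\label{defF}
F_q(K,\eta)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(\eta)}\widetilde V_{q-1}(K,x)\,d\hh^{n-1}(x),\qquad\text{Borel }\eta\subset\sn .
\end{equation}
Here $\nu_K$ is the Gauss map, and at a regular boundary point $x$,
\[
\widetilde V_{q-1}(K,x)=\frac1n\int_{\{e\in\sn:\ e\cdot\nu_K(x)<0\}}|K\cap(x+\R e)|^{q-1}\,de .
\]
For $0<q<1$, this is a multiple of the fractional mean curvature of order $1-q$. If $\partial K$ is $C^2$ with positive curvature, then $F_q(K,\cdot)$ tends to
\[
F_0(K,\cdot)=\frac{(n-1)\omega_{n-1}}{n\omega_n}\,S'(K,\cdot)
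\]
as $q\to0$; see \cite[Corollary 4.14]{LXYZ}. This formula is used in \cite{LXYZ} to define $F_0$ for all bodies, and it is asked there whether the convergence persists without smoothness. The limit for nonsmooth bodies is also recorded as unknown in \cite{HYZ}.

\vspace{5pt}
\noindent
{\bf Ridges and the Endpoint Measure.}
Call $x\in\partial K$ a {\it ridge point} if the normal cone $N(K,x)$ is two-dimensional, and let $\Sigma_K$ be the set of ridge points. The unit normals at a ridge point form an arc, with endpoints $v_1(x),v_2(x)$ and length $\theta(x)\in(0,\pi)$. The points of these arcs, other than the endpoints, will be called {\it ridge normals}. They form a set $R_K\subset\sn$. We define the {\it endpoint measure} of $K$ by
\begin{equation}\label{defend}
\Fp(K,\cdot)=F_0(K,\cdot\setminus R_K)+\frac{\omega_{n-1}}{n\omega_n}\int_{\Sigma_K}\tan\frac{\theta(x)}2\,\big(\delta_{v_1(x)}+\delta_{v_2(x)}\big)\,d\hh^{n-2}(x).
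\end{equation}
For a polytope, $F_0$ is spread over the arcs, while $\Fp$ is concentrated at the facet normals.

\vspace{5pt}
\noindent
{\bf Minkowski Problems.}
Let $\M$ be the set of finite Borel measures on $\sn$ that are centered and not concentrated on a great subsphere. For $\mu\in\M$ and $0<q<1$, the chord Minkowski problem
\begin{equation}\label{CMP}
F_q(K_q,\cdot)=\mu
\end{equation}
has a solution by \cite[Theorem 1.1]{LXYZ}. It is unique up to translation by a theorem of Liu, Lu, and Sun \cite{LLS}, which extends work of Li, Wan, and Zhang \cite{LWZ} for $q\ge1$. We always place the Steiner point of $K_q$ at the origin. A second question raised in \cite{LXYZ} is how $K_q$ behaves as $q\to0$, and what this says about the equation $F_0(K,\cdot)=\mu$.

A variational theory of that equation has appeared very recently. For measures $\sigma$ and $\mu$ on $\sn$, write $\sigma\preceq\mu$ if $\int h_L\,d\sigma\le\int h_L\,d\mu$ for the support function $h_L$ of every compact convex set $L$. Following Dare, Hug, and Kiderlen \cite{DHK}, we call a compact convex set $K$ of dimension at least $n-1$ a {\it variational solution} for $\mu$ if
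\begin{equation}\label{varsol}
F_0(K,\cdot)\preceq\mu\qquad\text{and}\qquad\int_{\sn}h_K\,dF_0(K,\cdot)=\int_{\sn}h_K\,d\mu .
\end{equation}
Each $\mu\in\M$ has exactly one variational solution $K_\mu$ with Steiner point at the origin, and the Christoffel--Minkowski problem is solvable exactly when $F_0(K_\mu,\cdot)$ and $\mu$ have equal mass. For these facts see Mussnig--Ulivelli \cite{MU} and \cite{DHK}, where a related criterion of Hu and Xiong is also described. The underlying extremal problem occurs in Bryan--Ivaki--Scheuer \cite{BIS}. Xi \cite{Xi} developed Wulff variations of mixed volumes and a notion of weak solution. There is a continuum of weak solutions for each $\mu$, and $K_\mu$ is one of them \cite{DHK}.

The measure \eqref{defend} gives rise to a different problem at $q=0$.

\vspace{5pt}
\noindent
{\bf The Endpoint Minkowski Problem.} {\it For which $\mu\in\M$ is there a convex body $K$ with $\Fp(K,\cdot)=\mu$?}
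\vspace{5pt}

The first two theorems answer the two questions of \cite{LXYZ}.

\begin{theo}\label{T1}
For every convex body $K\subset\rn$,
\[
F_q(K,\cdot)\longrightarrow\Fp(K,\cdot)\quad\text{weakly, as }q\to0^+ .
\]
The limit equals $F_0(K,\cdot)$ if and only if $\hh^{n-2}(\Sigma_K)=0$.
\end{theo}

In particular, the limit is $F_0(K,\cdot)$ for all $C^1$ bodies and for no polytope. Convergence on every Borel set is more restrictive, and it fails for most $C^1$ bodies (Corollary \ref{setwise}).

\begin{theo}\label{T2}
For every $\mu\in\M$, the solutions $K_q$ of \eqref{CMP} converge to $K_\mu$ in the Hausdorff metric as $q\to0^+$. A convex body $K$ is a translate of this limit if and only if
\begin{equation}\label{sandwich}
F_0(K,\cdot)\preceq\mu\preceq\Fp(K,\cdot).
\end{equation}
\end{theo}

The Christoffel--Minkowski problem and the endpoint problem are thus the two equality cases of \eqref{sandwich}. A generic $\mu$ is not an area measure of order $n-2$; see \cite{DHK}. It turns out that a generic $\mu$ falls at the other end.

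\begin{theo}\label{T3}
Let $\mu\in\M$. The equation $\Fp(K,\cdot)=\mu$ has a solution if and only if $K_\mu$ has interior points and $\mu(R_{K_\mu})=0$. The solutions are then the translates of $K_\mu$. Moreover:
\begin{enumerate}
\item[(a)] There is a solution whenever $\supp\mu$ contains no antipodal pair, and no point of $\supp\mu$ lies on the open shorter arc between two others.
\item[(b)] The measures for which there is a solution form a dense $G_\delta$ subset of $\M$ in the weak topology.
\end{enumerate}
\end{theo}

Part (a) contains an existence and uniqueness theorem of Minkowski type for polytopes (Corollary \ref{poly}).

Our last theorem shows how the failure of the Christoffel--Minkowski problem is seen in the bodies $K_q$. Let $r(K)$ be the largest $r\ge0$ for which $rB^n$ is a Minkowski summand of $K$. If $\partial K$ is $C^2$, then $1/r(K)$ is its largest principal curvature.

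\begin{theo}\label{T4}
Suppose $\mu\in\M$ has a bounded density, or more generally that $K_\mu$ has interior points. If there is no convex body $K$ with $F_0(K,\cdot)=\mu$, then there is a constant $c>0$ such that
\[
r(K_q)\le e^{-c/q}\qquad\text{for all small }q>0 .
\]
\end{theo}

To solve the Christoffel--Minkowski problem for such a $\mu$, it is therefore enough to bound the curvature of $K_q$ by $e^{o(1/q)}$ along a single sequence $q\to0$.

Theorem \ref{T1} is proved by following chords along rays in a shadow of $K$. As $q\to0$, all the mass moves to the boundary of the shadow, where the normals at the two ends of a chord can be identified in the limit. Slicing into lines is a standard tool for fractional perimeters \cite{Lud}, and for $C^2$ boundaries the limit of fractional mean curvature is well known \cite{AV}. For polyhedra, the weights $\tan(\theta/2)$ are familiar from the theory of face offsets \cite{BPW}. A selection of facet weights for polytopes, in a limit of $p$-capacities, is studied in \cite{Cap}. The Wulff variation used for \eqref{sandwich} is of the kind used in \cite{Xi,DHK}; here it is applied to discontinuous test functions.

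Two limitations should be stated. These results do not characterize area measures by explicit conditions on $\mu$: like the criteria in \cite{MU,DHK}, the general criteria here involve the body $K_\mu$. Also, nothing is proved about the regularity of $K_q$ for fixed $q$.

\section{Preliminaries}

Let $\cn$ be the set of nonempty compact convex subsets of $\rn$, with the Hausdorff metric, and let $\kn$ consist of those with interior points. We write $|\mu|$ for the mass of a measure, and often write $F_q(K)$ for $F_q(K,\cdot)$. Functions on $\sn$ are extended to $\rn$ so as to be positively homogeneous of degree one. For standard facts see \cite{S14}.

\di{\bf Normal Cones.}
For $K\in\kn$ and $x\in\partial K$, the normal cone is $N(K,x)=\{u:x\cdot u=h_K(u)\}$. It contains no line. A unit vector is an {\it extreme normal} of $K$ if it spans an extreme ray of some $N(K,x)$. When $o\in\Int K$, the extreme normals are the directions of the extreme points of the polar body $K^\circ$, so they form a Borel set.

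\begin{lemm}\label{cones}
Let $K\in\kn$.
\begin{enumerate}
\item[(a)] Suppose $u=\sum a_iv_i$, with $a_i>0$, and $h_K(u)=\sum a_ih_K(v_i)$. Then every normal cone containing $u$ contains all the $v_i$.
\item[(b)] If $u$ is in the relative interior of $N(K,x)$ and $u\in N(K,x')$, then $N(K,x)\subset N(K,x')$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), if $u\in N(K,x)$, then the inequalities $x\cdot v_i\le h_K(v_i)$ add up to an equality. For (b), the linear function $p\mapsto p\cdot(x-x')$ is nonnegative on $N(K,x)$ and vanishes at $u$. Hence it vanishes on $N(K,x)$.
\end{proof}

By (b), a ridge normal is never an extreme normal, and it lies in only one two-dimensional normal cone. In particular, $v_1(x),v_2(x)\notin R_K$.

The map $x\mapsto N(K,x)\cap\sn$ is upper semicontinuous, hence Borel, and so is the map sending $u$ to the support set of $K$ with normal $u$. Let $s(u)$ be the Steiner point of that set. By (b), $u$ is a ridge normal exactly when $N(K,s(u))$ is two-dimensional and has $u$ in its relative interior. Thus $\Sigma_K$ and $R_K$ are Borel sets, and the arc through $u\in R_K$ is a Borel function of $u$. The set $\Sigma_K$ is countably $(n-2)$-rectifiable; see \cite{Al}.

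\di{\bf Shadows.}
For $e\in\sn$, let $D_e=K|e^\perp$, and let $\nu_e$ be the Gauss map of $D_e$ in $e^\perp$. The Kubota formula for area measures states that, for bounded or nonnegative Borel $\varphi$,
\begin{equation}\label{kubota}
\int_{\sn}\varphi\,dF_0(K)=\frac1{n\omega_n}\int_{\sn}\int_{\partial D_e}\varphi(\nu_e(y))\,d\hh^{n-2}(y)\,de .
\end{equation}
Indeed, the surface area measure of $D_e$ is $(n-1)S(K[n-2],[o,e],\cdot)$, and the Minkowski integral of the segments $[o,e]$ is $\omega_{n-1}B^n$.

Call $e$ {\it good} if $\partial K$ contains no segment parallel to $e$. Almost every $e$ is good, by the theorem of Ewald, Larman, and Rogers \cite{ELR}. If $e$ is good, then each $y\in\partial D_e$ is the projection of a single point $x\in K$, and the normal cone of $D_e$ at $y$ is $N(K,x)\cap e^\perp$.

\di{\bf Minkowski Inequalities.}
The functional $I_0=\frac{\omega_{n-1}}{n\omega_n}S$ and the measure $F_0$ extend continuously to $\cn$, and $I_0(K)>0$ exactly when $\dim K\ge n-1$. For $0\le q<1$ and $K,L\in\kn$,
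\begin{equation}\label{euler}
\int_{\sn}h_K\,dF_q(K)=(n+q-1)I_q(K),\qquad\frac d{dt}\Big|_{t=0^+}I_q(K+tL)=\int_{\sn}h_L\,dF_q(K).
\end{equation}
For $q>0$, these are \cite[Theorems 4.3 and 5.5]{LXYZ}. The functional $I_q^{1/(n+q-1)}$ is concave under Minkowski addition. This is classical for $q=0$, and is part of \cite[Theorem 1.1]{LLS} for $0<q<1$. With \eqref{euler}, it gives
\begin{equation}\label{mink}
\int_{\sn}h_L\,dF_q(K)\ge(n+q-1)\,I_q(K)^{\frac{n+q-2}{n+q-1}}I_q(L)^{\frac1{n+q-1}} .
\end{equation}
For $q=0$, both \eqref{euler} and \eqref{mink} hold on $\cn$. If in addition $K$ and $L$ have dimension at least $n-1$, then equality in \eqref{mink} forces them to be homothetic \cite[Theorem 7.6.9]{S14}.

The definition of $I_q$ shows that
\begin{equation}\label{Iq0}
I_q(K)\le(\diam K)^qI_0(K),\qquad\lim_{q\to0^+}I_q(K)=I_0(K),\qquad K\in\kn .
\end{equation}

\di{\bf Comparison of Measures.}
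We use the following known fact:
\begin{equation}\label{order}
\sigma\preceq\mu\ \text{ and }\ |\sigma|=|\mu|\quad\Longrightarrow\quad\sigma=\mu .
\end{equation}
It holds because $1\pm\varepsilon g$ is a support function when $g\in C^2(\sn)$ and $\varepsilon$ is small.

\section{The Endpoint Measure}

In this section we show that $\Fp(K)$ arises from $F_0(K)$ by splitting each ridge normal into the two endpoints of its arc. Fix $K\in\kn$.

\begin{lemm}\label{dich}
Let $e$ be good, let $y$ be a regular point of $\partial D_e$, and let $x$ be the point of $K$ above $y$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\nu_e(y)$ spans an extreme ray of $N(K,x)$;
\item[(ii)] $x\in\Sigma_K$, the vectors $v_1(x)$ and $v_2(x)$ lie strictly on opposite sides of $e^\perp$, and $\nu_e(y)$ lies on the open arc between them.
\end{enumerate}
Consequently, $F_0(K)$-almost every unit vector is an extreme normal or a ridge normal.
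\end{lemm}

\begin{proof}
Let $N=N(K,x)$. Then $N\cap e^\perp$ is the ray spanned by $\nu_e(y)$. If $N$ lies in a closed half-space bounded by $e^\perp$, this ray is a face of $N$, and (i) holds. Otherwise $e^\perp$ meets the relative interior of $N$ and does not contain $N$. Then $\dim N=\dim(N\cap e^\perp)+1=2$, and (ii) holds. The last assertion follows from \eqref{kubota}.
\end{proof}

The next formula is a special case of the description of curvature measures on singular sets due to Hug \cite{Hug}. It has a short proof in the present setting.

\begin{lemm}\label{ridge}
For every nonnegative Borel function $\varphi$ on $\sn$,
\[
\int_{R_K}\varphi\,dF_0(K)=\frac{\omega_{n-1}}{n\omega_n}\int_{\Sigma_K}\int_{N(K,x)\cap\sn}\varphi\,d\hh^1\,d\hh^{n-2}(x).
\]
\end{lemm}

\begin{proof}
For $x\in\Sigma_K$, let $P_x$ be the orthogonal projection onto the plane spanned by $N(K,x)$. At $\hh^{n-2}$-almost every $x$, the set $\Sigma_K$ has an approximate tangent space of dimension $n-2$. This space lies in the tangent cone of $K$, and so equals $N(K,x)^\perp$. The Jacobian on $\Sigma_K$ of the projection onto $e^\perp$ is therefore $|P_xe|$.

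Let $\Sigma_e$ be the set of $x\in\Sigma_K$ for which $e^\perp$ strictly separates $v_1(x)$ from $v_2(x)$. For such $x$, let $v(x,e)$ be the unit vector in $N(K,x)\cap e^\perp$. If $e$ is good, Lemma \ref{dich} shows that $\Sigma_e$ projects bijectively onto the set of regular $y\in\partial D_e$ with $\nu_e(y)\in R_K$. By \eqref{kubota}, the area formula, and Tonelli's theorem,
\[
\int_{R_K}\varphi\,dF_0(K)=\frac1{n\omega_n}\int_{\Sigma_K}\int_{\{e:\,x\in\Sigma_e\}}\varphi(v(x,e))\,|P_xe|\,de\,d\hh^{n-2}(x).
\]
The image of the measure $|P_xe|\,de$ under $e\mapsto P_xe/|P_xe|$ is rotation invariant on the unit circle. Its mass is $\pi\omega_{n-1}$, since $\int_{\sn}|e\cdot a|\,de=2\omega_{n-1}$ for unit $a$. Each point of the arc is orthogonal to two points of the circle. Hence the inner integral is $\omega_{n-1}\int_{N(K,x)\cap\sn}\varphi\,d\hh^1$.
\end{proof}

\begin{defi}
For $g\in C(\sn)$, define $g^K:\sn\to\R$ as follows. If $u\notin R_K$, let $g^K(u)=g(u)$. If $u=\alpha v_1(x)+\beta v_2(x)$, with $x\in\Sigma_K$ and $\alpha,\beta>0$, let
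\[
g^K(u)=\alpha g(v_1(x))+\beta g(v_2(x)).
\]
\end{defi}

The function $g^K$ is Borel, and it is linear on each two-dimensional normal cone. It is bounded: if $\rho B^n\subset K\subset RB^n$, then $\rho(\alpha+\beta)\le h_K(u)\le R$.

\begin{prop}\label{split}
The measure $\Fp(K)$ belongs to $\M$, and for $g\in C(\sn)$,
\begin{equation}\label{splitf}
\int_{\sn}g\,d\Fp(K)=\int_{\sn}g^K\,dF_0(K).
\end{equation}
The body $K$ is a variational solution for $\Fp(K)$, and
\begin{equation}\label{defect}
|\Fp(K)|-|F_0(K)|=\frac{\omega_{n-1}}{n\omega_n}\int_{\Sigma_K}\Big(2\tan\frac\theta2-\theta\Big)\,d\hh^{n-2}.
\end{equation}
\end{prop}

\begin{proof}
The arc at a ridge point consists of the vectors
\[
\frac{\sin(\theta-\phi)}{\sin\theta}\,v_1+\frac{\sin\phi}{\sin\theta}\,v_2,\qquad0\le\phi\le\theta .
\]
The integral of $g^K$ over the arc is therefore $\tan(\theta/2)\,(g(v_1)+g(v_2))$. Lemma \ref{ridge} now gives \eqref{splitf} and \eqref{defect}, and shows that $\Fp(K)$ is finite.

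Sublinearity gives $h_L\le(h_L)^K$, with equality when $L=K$ and when $L$ is a point. So $\Fp(K)$ is centered and satisfies \eqref{varsol}. Taking $L$ to be a segment shows that $\Fp(K)$ is not concentrated on a great subsphere, since $F_0(K)$ is not.
\end{proof}

\section{The Limit of the Chord Measures}

Since chord measures are translation invariant, we assume that $\rho B^n\subset K\subset RB^n$, with $\rho>0$. For $e\in\sn$, write
\[
K=\{z+se:\ z\in D_e,\ -f_-(z)\le s\le f_+(z)\},
\]
where $f_\pm$ are concave. The chord over $z$ has length $\ell(z)=f_+(z)+f_-(z)$. For almost all $z$, the vectors
\[
w_\pm(z)=\pm e-\nabla f_\pm(z)
\]
are outer normals of $K$ at the two ends $z\pm f_\pm(z)e$ of the chord. They satisfy
\begin{equation}\label{wpm}
w_++w_-=-\nabla\ell\in e^\perp,\qquad h_K(w_+)+h_K(w_-)=\ell-z\cdot\nabla\ell .
\end{equation}

\begin{lemm}\label{chordrep}
For $q>0$ and $g\in C(\sn)$,
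\[
\int_{\sn}g\,dF_q(K)=\frac q{n\omega_n}\int_{\sn}\int_{D_e}\ell^{\,q-1}\big(g(w_+)+g(w_-)\big)\,dz\,de .
\]
\end{lemm}

\begin{proof}
Interchange the integrations in \eqref{defF}. For fixed $e$, the regular points $x$ with $e\cdot\nu_K(x)<0$ form, up to a null set, the graph of $-f_-$. On this graph, $g(\nu_K)\,d\hh^{n-1}=g(w_-)\,dz$. Now average the result with the one obtained by replacing $e$ by $-e$. (Compare \cite[Lemma 5.3]{LXYZ}.)
\end{proof}

The next lemma identifies the normals at the ends of a very short chord.

\begin{lemm}\label{key}
Let $e$ be good, let $y$ be a regular point of $\partial D_e$, and put $v=\nu_e(y)$. For $g\in C(\sn)$, let
\[
Q(t)=\frac{g(w_+(ty))+g(w_-(ty))}{h_K(w_+(ty))+h_K(w_-(ty))},
\]
at those $t\in(0,1)$ for which $f_+$ and $f_-$ are differentiable at $ty$. Then $|Q|\le\max|g|/\rho$, and $Q(t_k)\to g^K(v)/h_K(v)$ for every sequence of such $t_k\to1$.
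\end{lemm}

\begin{proof}
Let $a_\pm=w_\pm/(h_K(w_+)+h_K(w_-))$, evaluated at $t_ky$. Then $Q=g(a_+)+g(a_-)$ and $|a_+|+|a_-|\le1/\rho$, which gives the bound. It suffices to find the limit along a subsequence for which $a_\pm\to b_\pm$.

Let $x$ be the point of $K$ above $y$, and let $N=N(K,x)$. Since $x$ is unique, both ends $x_\pm$ of the chord over $t_ky$ converge to $x$. Hence $b_\pm\in N$. Also $b_++b_-\in e^\perp$, and
\[
x\cdot(b_++b_-)=h_K(b_+)+h_K(b_-)=1 .
\]
Because $N\cap e^\perp$ is the ray spanned by $v$, it follows that
\begin{equation}\label{bsum}
b_++b_-=v/h_K(v).
\end{equation}

In case (i) of Lemma \ref{dich}, equation \eqref{bsum} forces $b_\pm$ to be nonnegative multiples of $v$. Then $g(b_+)+g(b_-)=g(v)/h_K(v)$, and $g(v)=g^K(v)$.

In case (ii), we claim that $b_+$ is not in the relative interior of $N$. Let $\tau$ be a limit point of the unit vectors $(x_+-x)/|x_+-x|$. These vectors lie in the plane spanned by $y$ and $e$, so $\tau=\alpha y+\beta e$. We have $(x_+-x)\cdot p\le0$ for all $p\in N$, while $(x_+-x)\cdot a_+\ge0$. Therefore
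\[
\tau\cdot p\le0\quad(p\in N),\qquad\tau\cdot b_+\ge0 .
\]
If $b_+$ were in the relative interior of $N$, these inequalities would give $\tau\perp N$. From $0=\tau\cdot v=\alpha h_K(v)$ we would get $\tau=\pm e$, and so $N\subset e^\perp$. This contradicts (ii).

The same argument applies to $b_-$. Thus both vectors lie on the boundary rays of $N$. By \eqref{bsum} they lie on different rays, and hence $g(b_+)+g(b_-)=g^K(v)/h_K(v)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $g\in C(\sn)$ and $0<q<1$, and fix a good direction $e$. In $D_e$, use the coordinates $z=ty$, with $y\in\partial D_e$ and $0<t<1$. Then
\[
dz=t^{n-2}h_K(\nu_e(y))\,dt\,d\hh^{n-2}(y).
\]
Almost every $y$ is regular and is such that $f_\pm$ are differentiable at $ty$ for almost all $t$. For such $y$, the function $\lambda(t)=\ell(ty)$ is concave and positive on $[0,1)$, and tends to $0$ as $t\to1$. Define a measure on $(0,1)$ by
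\[
dm_{q,y}(t)=q\,\lambda^{q-1}(\lambda-t\lambda')\,t^{n-2}\,dt .
\]
By \eqref{wpm}, it is positive, and
\begin{equation}\label{rays}
q\int_{D_e}\ell^{\,q-1}\big(g(w_+)+g(w_-)\big)\,dz=\int_{\partial D_e}h_K(\nu_e(y))\int_0^1Q\,dm_{q,y}\,d\hh^{n-2}(y).
\end{equation}

Integration by parts gives
\[
|m_{q,y}|=(n+q-1)\int_0^1\lambda(t)^q\,t^{n-2}\,dt .
\]
This is at most $2\max\{1,2R\}$, and it tends to $1$ as $q\to0$. For each $t_0<1$, the density of $m_{q,y}$ on $(0,t_0]$ is $O(q)$. So $m_{q,y}$ converges to the unit mass at $t=1$, and Lemma \ref{key} gives
\[
h_K(\nu_e(y))\int_0^1Q\,dm_{q,y}\longrightarrow g^K(\nu_e(y)).
\]
The left side is bounded independently of $q$, $y$, and $e$. By Lemma \ref{chordrep}, \eqref{rays}, and dominated convergence,
\[
\lim_{q\to0^+}\int_{\sn}g\,dF_q(K)=\frac1{n\omega_n}\int_{\sn}\int_{\partial D_e}g^K(\nu_e(y))\,d\hh^{n-2}(y)\,de .
\]
By \eqref{kubota} and \eqref{splitf}, the right side is $\int g\,d\Fp(K)$.

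Finally, $2\tan(\theta/2)>\theta$ on $(0,\pi)$. So the last assertion of the theorem follows from \eqref{defect} and \eqref{order}.
\end{proof}

We turn to convergence on Borel sets. Let $C_{n-2}(K,\cdot)$ be Federer's curvature measure of order $n-2$. It has the same mass as $S'(K,\cdot)$. The density of its absolutely continuous part on $\partial K$ is the normalized mean curvature $H$, which exists almost everywhere; see \cite[Chapter 4]{S14}.

\begin{coro}\label{setwise}
Let $K\in\kn$.
\begin{enumerate}
\item[(a)] If $C_{n-2}(K,\cdot)$ is absolutely continuous with respect to $\hh^{n-1}$, then $F_q(K)\to F_0(K)$ in total variation.
\item[(b)] If $S'(K,\cdot)$ is not absolutely continuous with respect to $S(K,\cdot)$, then $q\mapsto F_q(K,\eta)$ is discontinuous at $0$ for some Borel set $\eta$.
\end{enumerate}
Every strictly convex body satisfies one of the two hypotheses. Most convex bodies, in the sense of Baire category, satisfy that of {\rm(b)}.
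\end{coro}

\begin{proof}
In (a), the set of singular boundary points has $C_{n-2}$-measure zero. Ridge normals occur only at singular points, and $S'$ and $C_{n-2}$ are the two marginals of one measure on the normal bundle. Hence $S'(K,R_K)=0$. By \eqref{splitf} and Theorem \ref{T1}, $F_q(K)\to F_0(K)$ weakly.

By \cite[Proposition 4.13]{LXYZ}, the densities $\frac{2q}{\omega_n}\widetilde V_{q-1}(K,\cdot)$ tend to $\frac{(n-1)\omega_{n-1}}{n\omega_n}H$ at each point where $\partial K$ is twice differentiable, and so almost everywhere. Their integrals tend to $|F_0(K)|$, which is the integral of the limit. By Scheff\'e's lemma they converge in $L^1(\partial K)$. This proves (a).

In (b), choose $\eta$ with $S(K,\eta)=0<S'(K,\eta)$. Then $F_q(K,\eta)=0$ for all $q>0$.

If $K$ is strictly convex, then $\hh^{n-1}|_{\partial K}$ and $C_{n-2}$ are the images of $S$ and $S'$ under the reverse Gauss map. So if the hypothesis of (b) fails, that of (a) holds. Most bodies are $C^1$ and strictly convex, and have $H=0$ almost everywhere \cite{Za}. For these, the hypothesis of (a) fails.
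\end{proof}

\section{The Limit of the Solutions}

We first recall the extremal property of variational solutions \cite{MU,DHK}, with its short proof.

\begin{lemm}\label{extremal}
Let $\mu\in\M$, and let $K\in\cn$ have dimension at least $n-1$. Then $K$ is a variational solution for $\mu$ if and only if
\begin{equation}\label{ext}
\int_{\sn}h_L\,d\mu\ge(n-1)\,I_0(K)^{\frac{n-2}{n-1}}I_0(L)^{\frac1{n-1}}\qquad\text{for all }L\in\cn,
\end{equation}
with equality for $L=K$. Any two variational solutions are translates.
\end{lemm}

\begin{proof}
If \eqref{varsol} holds, then \eqref{ext} and its equality case follow from \eqref{mink} and \eqref{euler}. Conversely, apply \eqref{ext} to $K+tL$ and differentiate at $t=0^+$ to get \eqref{varsol}.

If $K$ and $L$ are both variational solutions, then \eqref{ext} gives $I_0(L)\ge I_0(K)$, and by symmetry $I_0(L)=I_0(K)$. Since $F_0(K)\preceq\mu$, there is equality in \eqref{mink}. So $K$ and $L$ are homothetic, and hence translates.
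\end{proof}

The following proposition also reproves the existence of $K_\mu$, and shows that $\mu\mapsto K_\mu$ is continuous.

\begin{prop}\label{conv}
Suppose $0\le q_i<1$, $q_i\to0$, and $\mu_i\to\mu$ weakly in $\M$. If $q_i>0$, let $K_i\in\kn$ satisfy $F_{q_i}(K_i)=\mu_i$. If $q_i=0$, let $K_i$ be a variational solution for $\mu_i$. If the Steiner points of the $K_i$ are at the origin, then $K_i\to K_\mu$.
\end{prop}

\begin{proof}
Put $N_i=n+q_i-1\ge2$, $J_i=I_{q_i}(K_i)$, and $d_i=\diam K_i$. By \eqref{euler} and \eqref{mink}, or by Lemma \ref{extremal},
\begin{equation}\label{seq}
\int_{\sn}h_{K_i}\,d\mu_i=N_iJ_i,\qquad\int_{\sn}h_L\,d\mu_i\ge N_iJ_i^{1-1/N_i}I_{q_i}(L)^{1/N_i}\quad(L\in\kn).
\end{equation}
Taking $L=B^n$ shows that the $J_i$ are bounded.

Since $\mu\in\M$, there is a $\delta>0$ such that $\int|a\cdot u|\,d\mu_i(u)\ge2\delta|a|$ for all $a\in\rn$ and all large $i$. Compare $K_i$ with a segment of length $d_i$ that it contains. As $\mu_i$ is centered, this gives the first inequality in
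\[
\delta d_i\le N_iJ_i\le Cd_i^{N_i}.
\]
The second follows from \eqref{Iq0}. Hence $d_i$ and $J_i$ are bounded above and bounded away from zero.

Consider a subsequence along which $K_i\to K\in\cn$ and $J_i\to J>0$. By \eqref{Iq0}, $J\le I_0(K)$. Passing to the limit in \eqref{seq} gives
\[
\int_{\sn}h_K\,d\mu=(n-1)J,\qquad\int_{\sn}h_L\,d\mu\ge(n-1)J^{\frac{n-2}{n-1}}I_0(L)^{\frac1{n-1}} .
\]
The inequality holds first for $L\in\kn$, and then by continuity for $L\in\cn$. With $L=K$ it gives $J\ge I_0(K)$. Thus $I_0(K)=J>0$. By Lemma \ref{extremal}, $K$ is the variational solution with Steiner point at the origin. All convergent subsequences have this limit.
\end{proof}

The limit may be flat, as it is when $\mu=F_0(D,\cdot)$ for an $(n-1)$-dimensional ball $D$. The next lemma restricts this possibility. For bounded densities the conclusion is known \cite{Xi,DHK}.

\begin{lemm}\label{flat}
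If $\mu\in\M$ has a bounded density, or if $\supp\mu$ contains no antipodal pair, then $K_\mu\in\kn$.
\end{lemm}

\begin{proof}
Suppose $K=K_\mu\subset e^\perp$. The origin, being the Steiner point, is in the relative interior of $K$. Let $L=\conv(K\cup\{\varepsilon e\})$, and let $R$ be such that $K\subset RB^n$. The lateral surface of the cone $L$ has area at least $\sqrt{1+\varepsilon^2/R^2}$ times that of its base. So $I_0(L)\ge I_0(K)+c\varepsilon^2$ for small $\varepsilon$, and Lemma \ref{extremal} gives
\[
\int_{\sn}(h_L-h_K)\,d\mu\ge c'\varepsilon^2 .
\]
The integrand is $(\varepsilon\,e\cdot u-h_K(u))_+$. It is at most $\varepsilon$, and it vanishes outside a cap of radius $C\varepsilon$ about $e$. That cap therefore has measure at least $c'\varepsilon$. The same holds at $-e$. Hence $\pm e\in\supp\mu$, and since $n-1\ge2$, the measure $\mu$ has no bounded density.
\end{proof}

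The following identity is the main step towards \eqref{sandwich}. It says that splitting the ridge normals of $K_\mu$ turns $\mu$ into the endpoint measure of $K_\mu$.

\begin{lemm}\label{master}
Suppose $K\in\kn$ is a variational solution for $\mu\in\M$. Then
\[
\int_{\sn}g^K\,d\mu=\int_{\sn}g\,d\Fp(K)\qquad\text{for all }g\in C(\sn).
\]
In particular, $\mu\preceq\Fp(K)$.
\end{lemm}

\begin{proof}
We may assume $\rho B^n\subset K$. Let $G\ge g^K$ be bounded and lower semicontinuous. For small $t>0$, we have $h_t=h_K+tG\ge\rho/2$ on $\sn$. Let
\[
L_t=\{x:x\cdot v\le h_t(v)\text{ for all }v\in\sn\}.
\]
Since $h_{L_t}\le h_t$, the relations \eqref{varsol} give
\begin{equation}\label{wulff}
\int_{\sn}\frac{h_{L_t}-h_K}t\,dF_0(K)\le\int_{\sn}\frac{h_{L_t}-h_K}t\,d\mu\le\int_{\sn}G\,d\mu .
\end{equation}

The set $\{sv:v\in\sn,\ 0\le s\le1/h_t(v)\}$ is compact, by semicontinuity, and its convex hull is the polar of $L_t$. Fix $u\in\sn$. By Carath\'eodory's theorem, there are $a_0,\dots,a_n\ge0$ and $u_0,\dots,u_n\in\sn$, depending on $t$, with
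\begin{equation}\label{cara}
u=\sum a_iu_i,\qquad h_{L_t}(u)=\sum a_ih_t(u_i).
\end{equation}
The sum $\sum a_i$ is bounded uniformly in $u$ and $t$. As $\sum a_ih_K(u_i)\ge h_K(u)$,
\begin{equation}\label{quot}
\frac{h_{L_t}(u)-h_K(u)}t\ge\sum a_iG(u_i).
\end{equation}
In particular, these quotients are uniformly bounded below.

Let $t\to0$ along any sequence for which the $a_i$ and $u_i$ converge, and keep the same names for the limits. From \eqref{cara} and $h_{L_t}\le h_t$, we get $u=\sum a_iu_i$ and $h_K(u)=\sum a_ih_K(u_i)$. By Lemma \ref{cones}(a), every normal cone containing $u$ contains the $u_i$ with $a_i>0$. If $u$ is an extreme normal, these $u_i$ all equal $u$. If $u$ is a ridge normal, they lie in a cone on which $g^K$ is linear. In either case $\sum a_ig^K(u_i)=g^K(u)$. By \eqref{quot} and the semicontinuity of $G$,
\[
\liminf_{t\to0^+}\frac{h_{L_t}(u)-h_K(u)}t\ge g^K(u).
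\]
By Lemma \ref{dich}, this holds for $F_0(K)$-almost all $u$.

Fatou's lemma and \eqref{wulff} now give $\int g^K\,dF_0(K)\le\int G\,d\mu$. By the Vitali--Carath\'eodory theorem, $G$ can be chosen with $\int(G-g^K)\,d\mu$ arbitrarily small. Hence $\int g^K\,dF_0(K)\le\int g^K\,d\mu$. Replacing $g$ by $-g$ gives equality, and \eqref{splitf} gives the identity. The last assertion follows from $h_L\le(h_L)^K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The convergence is Proposition \ref{conv} with $\mu_i=\mu$. If $K\in\kn$ is a translate of $K_\mu$, then \eqref{sandwich} follows from \eqref{varsol} and Lemma \ref{master}. Conversely, suppose \eqref{sandwich} holds. By Proposition \ref{split}, the two outer measures give the same integral to $h_K$. Hence so does $\mu$, and $K$ is a variational solution.
\end{proof}

Theorem \ref{T2} and Proposition \ref{conv} also describe all joint limits in $q$ and $K$.

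\begin{coro}
Let $K\in\kn$ and $\mu\in\M$. There exist $q_i\to0^+$ and convex bodies $K_i\to K$ with $F_{q_i}(K_i)\to\mu$ weakly if and only if $F_0(K)\preceq\mu\preceq\Fp(K)$.
\end{coro}

\section{The Minkowski Problem for the Endpoint Measure}

Two further lemmas are needed.

\begin{lemm}\label{support}
If $K\in\kn$ is a variational solution for $\mu\in\M$, then every extreme normal of $K$ belongs to $\supp\mu$.
\end{lemm}

\begin{proof}
Assume $o\in\Int K$. The set $A=\supp\mu$ is not contained in a closed hemisphere, so
\[
L=\{x:x\cdot v\le h_K(v)\text{ for all }v\in A\}
\]
is a convex body. It contains $K$, and $h_L=h_K$ on $A$. By Lemma \ref{extremal}, $I_0(L)\le I_0(K)$. Surface area is strictly monotone on $\kn$, so $L=K$. Thus $K^\circ$ is the convex hull of the compact set $\{v/h_K(v):v\in A\}$, which therefore contains all extreme points of $K^\circ$.
\end{proof}

\begin{lemm}\label{usc}
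The function $K\mapsto|\Fp(K)|$ is upper semicontinuous on $\kn$.
\end{lemm}

\begin{proof}
Let $K_i\to K$ in $\kn$. We may assume that all these bodies contain $\rho B^n$. Put $\mu_i=\Fp(K_i)$. Then
\[
\rho|\mu_i|\le\int_{\sn}h_{K_i}\,d\mu_i=(n-1)I_0(K_i),
\]
so the masses are bounded. Let $\mu$ be the weak limit of a subsequence. By Proposition \ref{split}, each pair $K_i,\mu_i$ satisfies \eqref{varsol}, and by continuity so does $K,\mu$. Testing with points and segments shows that $\mu\in\M$. Lemma \ref{master} gives $|\mu|\le|\Fp(K)|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Suppose $\Fp(K)=\mu$ with $K\in\kn$. By Proposition \ref{split}, $K$ is a translate of $K_\mu$, and by \eqref{defend}, $\mu(R_K)=0$. Conversely, suppose $K=K_\mu$ has interior points and $\mu(R_K)=0$. Then $g^K=g$ holds $\mu$-almost everywhere, and Lemma \ref{master} gives $\mu=\Fp(K)$.

Under the hypotheses of (a), $K=K_\mu$ has interior points by Lemma \ref{flat}. By Lemma \ref{support}, the endpoints of the arc at any ridge point lie in $\supp\mu$. So $\supp\mu$ contains no ridge normal, and $\mu(R_K)=0$.

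For (b), let $\M_k$ be the set of $\mu\in\M$ such that
\[
K_\mu\in\kn\qquad\text{and}\qquad|\Fp(K_\mu)|<|\mu|+1/k .
\]
It is open, by Proposition \ref{conv} and Lemma \ref{usc}. By Lemma \ref{master} and \eqref{order}, the set of measures for which there is a solution is $\bigcap_k\M_k$.

To prove density, approximate $\mu\in\M$ weakly by measures $\sigma_i$ with finite supports in which any three points are linearly independent. The matrices $T_i=\int u\otimes u\,d\sigma_i$ converge to an invertible matrix, so $\xi_i=T_i^{-1}\int u\,d\sigma_i$ tends to $o$. For large $i$, the measures $(1-\xi_i\cdot u)\,d\sigma_i(u)$ lie in $\M$ and satisfy the hypotheses of (a). They converge to $\mu$.
\end{proof}

Some hypothesis on $\mu$ is necessary. If $P$ is a polytope and $\mu=F_0(P)$, then $K_\mu$ is a translate of $P$ and $\mu(R_P)>0$, so there is no solution.

For discrete measures, Theorem \ref{T3} takes the following form.

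\begin{coro}\label{poly}
Suppose the distinct unit vectors $u_1,\dots,u_m$ span $\rn$, no two of them are antipodal, and none lies on the open shorter arc between two others. Let $\theta_{ij}$ be the angle between $u_i$ and $u_j$, and let $\alpha_1,\dots,\alpha_m>0$. There is a polytope whose facets $P_1,\dots,P_m$ have outer normals $u_1,\dots,u_m$ and satisfy
\[
\sum_{j\ne i}\hh^{n-2}(P_i\cap P_j)\tan\frac{\theta_{ij}}2=\alpha_i,\qquad i=1,\dots,m,
\]
if and only if $\sum\alpha_iu_i=o$. The polytope is unique up to translation.
\end{coro}

\begin{proof}
By \eqref{defend}, the equations say that the endpoint measure of the polytope is $\mu=\frac{\omega_{n-1}}{n\omega_n}\sum\alpha_i\delta_{u_i}$. Endpoint measures are centered, which gives necessity. If $\mu$ is centered, Theorem \ref{T3}(a) gives a solution $K$, unique up to translation. By Lemma \ref{support}, $K$ is a polytope with facet normals among the $u_i$. Each $u_i$ occurs, because $\Fp(K)$ is concentrated on the facet normals.
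\end{proof}

\section{Concentration of Curvature}

The proof of Theorem \ref{T1} shows that, for small $q$, the measure $F_q(K)$ comes from chords of length about $e^{-1/q}$. A body that is smooth at a much larger scale behaves as though it had no ridges. The following lemma makes this precise.

\begin{lemm}\label{mass}
Suppose $\rho B^n\subset K\subset RB^n$, and $rB^n$ is a summand of $K$, with $r>0$. Then for $0<q<1$,
\[
|F_q(K)|\le|F_0(K)|\left(\frac{(qr)^q}{\sqrt{1-q^2/4}}+\frac R\rho\Big((1+q)(2R)^q-(qr)^q\Big)\right).
\]
\end{lemm}

\begin{proof}
Write $K=L+rB^n$. If $x\in\partial K$ has unit normal $\nu$, then $x-r\nu$ is a point of $L$ with normal $\nu$. For two such pairs, it follows that
\[
(x-x')\cdot(\nu-\nu')\ge r|\nu-\nu'|^2,\qquad\text{so}\qquad|\nu-\nu'|\le|x-x'|/r .
\]

Fix $e\in\sn$, use the notation of Section 4, and let $p_e=\hh^{n-2}(\partial D_e)$. The sets $\{\ell\ge s\}$ are convex subsets of $D_e$, so their boundaries have measure at most $p_e$. By the coarea formula,
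\begin{equation}\label{coarea}
q\int_{\{a<\ell\le b\}}\ell^{\,q-1}|\nabla\ell|\,dz\le(b^q-a^q)\,p_e,\qquad0\le a\le b .
\end{equation}

Where $\ell\le qr$, the unit vectors $\nu_\pm=w_\pm/|w_\pm|$ satisfy $|\nu_+-\nu_-|\le q$. Projecting $w_++w_-$ onto their bisector gives
\[
|\nabla\ell|=|w_++w_-|\ge\big(|w_+|+|w_-|\big)\sqrt{1-q^2/4}.
\]
Where $\ell>qr$, we use \eqref{wpm} to get
\[
\rho\big(|w_+|+|w_-|\big)\le\ell+R|\nabla\ell| .
\]
Also $\ell\le2R$, and $D_e$ has volume at most $Rp_e$. With \eqref{coarea}, these estimates give
\[
q\int_{D_e}\ell^{\,q-1}\big(|w_+|+|w_-|\big)\,dz\le p_e\left(\frac{(qr)^q}{\sqrt{1-q^2/4}}+\frac R\rho\Big((1+q)(2R)^q-(qr)^q\Big)\right).
\]
Integrate over $e$, and apply Lemma \ref{chordrep} and \eqref{kubota} to the function $1$ on $\sn$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
By Lemma \ref{flat}, $K_\mu$ has interior points under either hypothesis. By Theorem \ref{T2}, there are $\rho,R>0$ with $\rho B^n\subset K_q\subset RB^n$ for all small $q$. Since $F_0(K_\mu)\preceq\mu$ and the two measures differ, \eqref{order} gives $|\mu|>|F_0(K_\mu)|$.

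Let $\beta=\limsup_{q\to0^+}r(K_q)^q$, so that $0\le\beta\le1$. It suffices to show that $\beta<1$. If $\beta=1$, apply Lemma \ref{mass} to $K_q$ along a sequence with $r(K_q)^q\to1$. The factor in parentheses tends to $1$, while $|F_q(K_q)|=|\mu|$ and $|F_0(K_q)|\to|F_0(K_\mu)|$. This yields $|\mu|\le|F_0(K_\mu)|$, a contradiction.
\end{proof}

\end{document}
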